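# The Noise-Limited Device Count of Physical Kolmogorov-Arnold Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Physical Kolmogorov-Arnold Networks (KANs) have been reported to need up to a hundred times fewer devices than linear-weight networks. Such comparisons of trained examples leave open how few devices a task requires. We determine this number, including its leading constant, for tunable devices with independent Gaussian noise of standard deviation σ.

For any function computed by a KAN with Lipschitz edges, the least mean square error over all feed-forward networks of N devices is asymptotic to σ²K(f)²/N. Here K is given by a variational formula in the device's current–voltage curves. For classification with a smooth curved boundary, the least error is asymptotic to a weighted boundary area divided by √N. Both limits are attained with bounded gains and with every device noisy.

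Under the same noise, equal-width crossbar perceptrons with two or more hidden layers need order ε⁻⁴ devices or more to reach root mean square error ε, against order ε⁻² for physical KANs. On a published benchmark this holds at every depth, so the saving grows without bound as accuracy increases. The results are mathematical, and no experiments or simulations are reported.

## Introduction

Every device in a physical neural network must be fabricated, programmed and powered, and every device adds noise. The number of devices needed for a given accuracy is therefore a basic figure of merit.

KANs [1] place a trainable nonlinear function on each connection. Taglietti et al. [2] built these functions from silicon 'Synaptic Nonlinear Elements' (SYNEs). They reported device savings of up to two orders of magnitude over multilayer perceptrons (MLPs), and found that connecting synapses in series improves accuracy. Escudero et al. [3] independently realised KANs with reconfigurable silicon units. Vidamour et al. [4] extended the approach to analogue filters and control tasks and gave a universal approximation result, while Wang et al. [5] examined error tolerance and connection counts. The measured advantage varies with the task and the baseline. Without a lower bound, one cannot tell whether either competitor is near its best.

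Theory has addressed parts of this question. Replication suppresses noise [6–9], and Kosmella et al. [8] give sufficient numbers of copies for optical networks. In neural coding, Fisher information is used to optimise populations of tuning curves [10,11], but the decoder is taken to be ideal. In a physical network the decoder is itself made of noisy devices, which must be counted. Sarpeshkar [12] argued that mixing analogue and discrete processing is the most efficient way to obtain precision. To our knowledge, no earlier work gives matching upper and lower device counts for a prescribed nonlinear task.

Here, we obtain such counts for regression and classification. The lower bounds cover every feed-forward architecture and training method, and explicit networks attain them. The leading cost comes entirely from reading the inputs and writing the output, and the computation in between can use an arbitrarily small share of the devices. We then strengthen the finite saving reported in [2] to a quadratic separation, for the same perceptron layouts built from equally noisy devices. All proofs are in Methods.

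## Results and Discussion

### Networks of Noisy Synaptic Devices

A device has mean current $I(V;\theta)$, with $V$ in a compact interval and the controls $\theta$ in a compact set. We assume that $I$ and its first two $V$-derivatives are jointly continuous, and that $I$ is non-constant in $V$ for some $\theta$.

As in [2], a signal $u$ is mapped onto a trainable voltage range with endpoints $V_a,V_b$. We add an offset $b$ and a clamp that keeps the voltage in this range:

$$\varphi(u)=I\Big(V_a+\tfrac12(V_b-V_a)\big(1+\operatorname{clip}(u-b)\big);\theta\Big).$$

Here clip is the projection onto $[-1,1]$. Each device reads one input or neuron, and adds

$$g\,(\varphi(u)+\sigma\xi),\qquad |g|\le G,$$

to one later neuron. The $\xi$ are independent standard Gaussians, and $\sigma,G>0$ are fixed. A synapse is a group of devices with the same endpoints.

Any acyclic wiring is allowed, including connections that skip layers. Neurons sum their inputs and an arbitrary bias exactly. Hidden neurons are then limited to $[-H,H]$, where $H\ge1$ is the *headroom*. The linear neurons of [2] correspond to $H=\infty$. The output $Y$ is not limited.

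Let $\Phi$ be the family of curves $\varphi$. Signs and additive constants can be absorbed into gains and biases, so we adjust them freely. Write $\operatorname{osc}=\max-\min$. Let $\lambda$ be the largest slope in $\Phi$, and $\Delta$ the largest swing $\operatorname{osc}\varphi$. Suitable voltage ranges give two useful curves, both zero for $u\le-1$ and constant for $u\ge1$:

- a *switch* $\rho$, with $0\le\rho\le\Delta$ and $\rho(1)=\Delta$;
- a *ramp* $\chi$, with $\chi'\ge\lambda_0>0$ on $(-1,1)$.

The input $x$ is uniform on $Q=[-1,1]^d$. We write $\langle\cdot\rangle$ for the average over $Q$, and $\|f\|^2=\langle f^2\rangle$. The mean square error (MSE) is $\langle\mathbb E(Y-f)^2\rangle$. Its infimum over networks with at most $N$ devices is $R_N(f)$.

### The Cost of Reading and Writing a Function

A device is informative about its input where its curve is steep. To describe a heterogeneous bank of devices, we borrow the language of optimal experimental design [13]. A *design* $\nu$ is a finite list of curves $\varphi_k\in\Phi$ with weights $\nu_k>0$. Put

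$$|\nu|=\sum_k\nu_k,\qquad S_\nu(t)=\sum_k\nu_k\varphi_k'(t)^2 .$$

The cost $A_i(m)$ of reading coordinate $i$ for a function $m$ is defined by

$$A_i(m)^2=\inf_\nu\ |\nu|\,\Big\langle\frac{(\partial_i m)^2}{S_\nu(x_i)}\Big\rangle ,$$

with $0/0=0$. The cost of writing $m$ to the output will be $\operatorname{osc}(m)/\Delta$.

A device wired directly from an input to the output does both jobs. Such devices produce finite sums $h(x)=\sum_j a_j\varphi_j(x_{i_j})$, to which we assign the cost $|h|_1=\sum_j|a_j|$. The *device cost* of $f$ is the cheapest split between the two routes:

$$K(f)=\inf_h\Big\{|h|_1+\sum_{i=1}^dA_i(f-h)+\frac{\operatorname{osc}(f-h)}{\Delta}\Big\}.\tag{1}$$

It depends only on the target and the device curves, and satisfies

$$\max\Big\{\frac{\operatorname{osc}f}{\Delta},\ \frac1\lambda\sum_i\|\partial_if\|\Big\}\le K(f)\le\frac{\operatorname{osc}f}{\Delta}+\frac1{\lambda_0}\sum_i\|\partial_if\|.\tag{2}$$

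### Exact Device Count for Function Regression

Call a Lipschitz function *tractable* if, for some $\gamma<2$, Boolean circuits with $O(p^{-\gamma})$ gates evaluate it to accuracy $O(p)$ from inputs rounded to precision $p$.

Every function computed by a finite KAN with Lipschitz edge functions is tractable, in any dimension, because each edge needs only a table of $O(1/p)$ entries. So is every $C^s$ function with $s\ge1$ and $s>d/2$, by tabulating Taylor coefficients on a grid of spacing $p^{1/s}$.

**Theorem 1.** *Let $f$ be Lipschitz.*

*(a) For every $N$ and $H$,*

$$R_N(f)\ge\inf_{F\ \mathrm{Lipschitz}}\Big\{\|f-F\|^2+\frac{\sigma^2K(F)^2}{N}\Big\},\tag{3}$$

*and $\liminf_N NR_N(f)\ge\sigma^2K(f)^2$. Both bounds remain true if hidden neurons may apply arbitrary functions.*

*(b) If $f$ is tractable and $\eta>0$, there is a constant $C$, independent of $H$, such that*

$$\limsup_N NR_N(f)\le\sigma^2K(f)^2+\eta+CH^{-1/3}.$$

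*In particular, for tractable $f$ and linear neurons,*

$$\boxed{\lim_{N\to\infty}NR_N(f)=\sigma^2K(f)^2 .}$$

For non-constant $f$, reaching MSE $\varepsilon^2$ thus takes $(1+o(1))\,\sigma^2K(f)^2/\varepsilon^2$ devices. The exponent is the same for every headroom. A finite headroom, independent of $\varepsilon$, brings the constant within any prescribed tolerance. The gain limit $G$ does not affect the constant.

The theorem gives learned heterogeneity a precise role: the best mixture of device shapes is the one that solves (1). It also shows that, under this noise model, a measured MSE falling faster than $1/N$ cannot continue to do so.

### Binary Classification

Let $d\ge2$, and let the two classes be separated by $\Gamma=\{x\in Q:f(x)=0\}$. Assume that $f$ is tractable and $C^2$ near $Q$, with $\nabla f\ne0$ on its zero set. Assume also that $\Gamma$ has positive area and meets each hyperplane $x_i=\text{const}$ in zero area.

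The network decides by the sign of $Y$. Let $P_N$ be the infimum of the error probability over networks with at most $N$ devices. With $v$ the unit normal to $\Gamma$, define

$$B(\Gamma)=\inf_{\nu^1,\dots,\nu^d}\Big(\sum_i|\nu^i|\Big)^{1/2}\,2^{-d}\int_\Gamma\Big(\sum_i\frac{v_i^2}{S_{\nu^i}(x_i)}\Big)^{1/2}dA .$$

This is positive because slopes are bounded, and finite because ramps may be used.

**Theorem 2.** *For linear neurons,*

$$\lim_{N\to\infty}\sqrt N\,P_N=\sigma\sqrt{2/\pi}\;B(\Gamma).$$

*For every finite $H\ge1$, $P_N$ has order $N^{-1/2}$.*

A class label has no writing cost at leading order. Only the device slopes at the decision boundary matter.

### Comparison with Linear-Weight Networks

We give linear devices the same noise and swing. Each contributes $g(wu+\sigma\xi)$, with $|u|\le1$ and $|w|\le\Delta/2$. Their gains may be arbitrary, and their hidden neurons may apply any noise-free activation with values in $[-1,1]$.

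An *equal-width crossbar MLP* has fully connected hidden layers of a common width and one device per weight. These are the layouts and the weight-counting convention used for the baselines in [2].

Say that $f$ has a *crease* if, on a positive-measure set of lines parallel to some coordinate axis, it has an interior point with unequal one-sided derivatives.

**Theorem 3.** *The following hold for all sufficiently small $\varepsilon$, with $c>0$ independent of depth, width and activation.*

*(a) Suppose $f$ is computed by a layered KAN whose edge functions are continuous and piecewise $C^2$. For any $H\ge1$, a physical KAN with the same neurons and synapses reaches MSE $\varepsilon^2$ with $O(\varepsilon^{-2})$ devices.*

*(b) For any non-constant Lipschitz $f$, an equal-width crossbar MLP with two or more hidden layers needs at least $c\,\varepsilon^{-4}$ devices to reach MSE $\varepsilon^2$. If $f$ has a crease, this also holds with one hidden layer.*

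*(c) In the setting of Theorem 2, an equal-width crossbar MLP with two or more hidden layers needs at least $c\,\varepsilon^{-4}$ devices to reach error probability $\varepsilon$. A physical KAN needs $O(\varepsilon^{-2})$.*

Consider the benchmark in Fig. 4a of [2],

$$f(x,y)=\psi\big(\cos2\pi x+|y|\cos2\pi y\big),\qquad\psi(u)=e^{-|u|\cos5\pi u}.$$

Since $\psi'(1)=e\neq0$, it has a crease along $y=0$ near $x=0$. The $[2,1,1]$ physical KAN therefore uses fewer devices than every equal-width crossbar MLP, by a factor of at least $c'/\varepsilon^2$ for some $c'>0$.

The cause differs with depth. A deep equal-width MLP assigns only $O(\sqrt N)$ devices to reading its inputs. In a shallow MLP, noise enters before the activation and blurs every crease. We do not claim the quadratic gap for sparse, tapered or replicated layouts, or for noise-free software.

### What Non-Monotonic Devices and Depth Provide

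Theorem 1(a) also constrains linear-weight networks with arbitrary wiring. Suppose a device curve traverses its full swing $k$ times on $[-1,1]$ and returns to its starting value, which requires negative differential resistance. Take this curve as the target. Averaging $N$ copies gives MSE $\sigma^2/N$, whereas every sequence of linear-weight networks obeys

$$\liminf N\cdot\mathrm{MSE}\ge(k+1)^2\sigma^2.\tag{4}$$

A single full rise and fall already saves a factor of nine.

Depth gives a separate gain. For $f=\sin\pi kx$ with integer $k\ge1$, a single synapse obeys

$$\liminf N\cdot\mathrm{MSE}\ge c\,\sigma^2k^4,\tag{5}$$

with $c>0$ depending only on the device. By (2) and Theorem 1, deep networks achieve $O(\sigma^2k^2)$. This is consistent with the observation in [2] that series connection helps on targets with high-frequency content.

## Conclusions

The noise-limited device count of a physical KAN is determined by the target and the device curves, through $K(f)$ for regression and $B(\Gamma)$ for classification. No feed-forward architecture or training rule can improve these constants within the model. Against equal-width crossbar MLPs, the advantage is a change of exponent.

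The model assumes independent noise, ideal summation, exact parameters and an input clamp. Shared drift and systematic surrogate error lie outside it. The networks that attain the sharp constants use skip connections and discrete internal signals. Their lower-order overhead may dominate at present experimental sizes, and we do not show that gradient descent finds them. Bound (3) holds at every size, however, and Theorem 3(a) attains the optimal exponent with layouts already in use.

## Methods

Constants $C$ may depend on the device, the target and any fixed designs. They never depend on $H$ or on the size parameter $n$. Limits in $n$ are taken with $H$ fixed.

### Properties of the device cost

The bound $S_\nu\le\lambda^2|\nu|$ and the design consisting of $\chi$ alone give

$$\|\partial_im\|/\lambda\le A_i(m)\le\|\partial_im\|/\lambda_0 .$$

Also $\operatorname{osc}h\le\Delta|h|_1$ and $\sum_i\|\partial_ih\|\le\lambda|h|_1$. These inequalities imply (2).

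Optimising the overall scale of $\nu$ gives

$$2A_i(m)=\inf_\nu\big\{|\nu|+\langle(\partial_im)^2/S_\nu\rangle\big\}.\tag{6}$$

Adding designs and using $(a+b)^2/(S+S')\le a^2/S+b^2/S'$ shows that $A_i$ is subadditive. It is thus a continuous seminorm on the Sobolev space $W^{1,2}(Q)$, and hence weakly lower semicontinuous.

**Lemma 1.** *If $F_j$ and $f$ are Lipschitz and $\|F_j-f\|\to0$, then $K(f)\le\liminf K(F_j)$.*

*Proof.* We may assume $K(F_j)\to\kappa<\infty$. Choose splits $F_j=h_j+m_j$ whose costs tend to $\kappa$, with $h_j(0)=0$. The $h_j$ are equi-Lipschitz, and the $m_j$ are bounded in $W^{1,2}$.

Pass to a subsequence on which $|h_j|_1\to a$ and $h_j\to h$ uniformly and weakly in $W^{1,2}$. We may also assume that $m_j\to f-h$ weakly and almost everywhere. Lower semicontinuity gives

$$a+\sum_iA_i(f-h)+\operatorname{osc}(f-h)/\Delta\le\kappa .$$

By Mazur's lemma, convex combinations of tails of $(h_j)$ converge to $h$ in $W^{1,2}$. They are sums of univariate functions, so they also converge uniformly. They are finite device sums of cost at most $a+o(1)$. Substituting them in (1) proves the claim. ∎

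### Lower bound for regression

Separate the devices that feed the output according to whether they read an input or a hidden neuron. Let their numbers be $N_D$ and $N_W$. Let $N_i$ count the devices from $x_i$ to hidden neurons. Then

$$Y=h(x)+T+\sigma\sum_{j\in D\cup W}g_j\xi_j .$$

Here $h$ is the direct sum, and $T$ is the bias plus $\sum_{j\in W}g_j\varphi_j(u_j)$. The last term is independent of $T$ given $x$.

Put $m(x)=\mathbb ET$. Since $\operatorname{osc}m\le\Delta\sum_W|g_j|$, Cauchy–Schwarz gives

$$\sum_{D\cup W}g_j^2\ge\frac{|h|_1^2}{N_D}+\frac{(\operatorname{osc}m/\Delta)^2}{N_W}.\tag{7}$$

Terms for empty groups vanish and are omitted.

We bound the variance of $T$ by the Cramér–Rao argument. The bounded variable $T$ depends on $x$ only through the readings $y_j+\sigma\xi_j$ of the input-to-hidden devices, where $y_j=\varphi_j(x_{i_j})$. Thus $m=M(y)$ for a smooth function $M$, and differentiating the Gaussian density gives

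$$\sigma\,\partial_jM=\mathbb E[(T-m)\xi_j].$$

Bessel's inequality yields $\operatorname{Var}T\ge\sigma^2|\nabla M|^2$.

Let $\nu^i$ give weight one to each of the $N_i$ devices reading $x_i$. The chain rule and Cauchy–Schwarz give, almost everywhere,

$$\sum_i\frac{(\partial_im)^2}{S_{\nu^i}(x_i)}\le|\nabla M|^2.\tag{8}$$

Consequently

$$\langle\operatorname{Var}T\rangle\ge\sigma^2\sum_iA_i(m)^2/N_i.\tag{9}$$

The groups are disjoint, so $N_D+N_W+\sum_iN_i\le N$. Combining (7) and (9) by Cauchy–Schwarz, with $F=h+m$, gives

$$\mathrm{MSE}\ge\|f-F\|^2+\sigma^2K(F)^2/N .$$

This proves (3). Along any sequence with $N\cdot\mathrm{MSE}$ bounded we have $F\to f$, so Lemma 1 completes Theorem 1(a). The argument made no use of the hidden neurons' form. It applies equally to linear devices, for which $A_i(m)=2\|\partial_im\|/\Delta$. ∎

### Logic and conversion with noisy devices

Fix a finite $H$. The following construction also works with linear neurons, where $H$ becomes a free design parameter. Take $\gamma\ge1$ without loss of generality, and set $p=n^{-a}$ with $1/2<a<1/\gamma$.

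We use von Neumann's redundancy principle [6]. A neuron *holds a bit* if its value is at least $1$ (bit 1) or at most $-1$ (bit 0). Given bits $s,s'$, a group of $L$ switches from each produces

$$GL\Delta\,(3/2-s-s')+\text{Gaussian noise of variance }2LG^2\sigma^2 .$$

This is a NAND gate. For $L\ge4/(G\Delta)$ it fails with probability at most $\exp(-L\Delta^2/64\sigma^2)$. A suitable $L=\Theta(\log n)$ makes this at most $n^{-3}$. A buffer, with mean $GL\Delta(s-1/2)$, works in the same way.

Whatever its input, a buffer's output lies in $(-1,1)$ with probability at most $2/(G\sigma\sqrt{2\pi L})\le1/2$. A chain of $\lceil3\log_2n\rceil$ buffers is therefore a *latch*. Barring gate failures, it preserves an incoming bit, and turns any other value into some bit with probability at least $1-n^{-3}$.

We call a failure of a gate or latch a *fault*, along with two further rare events identified below. The total fault probability will be $O(n^{-2})$, uniformly in $x$. For a random error $Z$, write

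$$[Z]_q=\big(\mathbb E\,|Z|^q\,\mathbf 1_{\text{no fault}}\big)^{1/q}.$$

Tables with $O(1/p)$ entries, arithmetic on $O(\log n)$-bit words, and the circuit for a tractable function each cost $o(n)$ devices. Their rounding errors are $O(p)=o(n^{-1/2})$.

**Lemma 2.** *Let $\delta=H^{2/3}n^{-1/2}$. Using $CnH^{-1/3}+o(n)$ devices, any neuron value $u\in[-H,H]$ can be converted to a binary word $\hat u$ with $[\hat u-u]_4\le C\delta$.*

*Proof.* We first convert $y=\chi(u-b)/\chi(1)\in[0,1]$ for one offset $b$. The method is redundant successive approximation, a standard converter design [14].

Let $r=3/4$ and $q_0=0$, and let $k_*$ be the least integer with $r^{k_*}\le\delta$. For $0\le k<k_*$, a neuron forms

$$8r^{-k}(y-q_k+z_k),$$

where $z_k$ is its device noise. A latch turns this into a sign $s_k=\pm1$, and we define $q_{k+1}=q_k+s_kr^k/2$.

To build this neuron, put $n_k=\lceil C_0r^{-2k}(k_*-k)\rceil$. Supply $y$ by averaging $n_k$ ramps. Supply the term of $q_k$ containing $s_j$ by averaging $\lceil n_kr^j\rceil$ switches driven by that bit. This uses at most $5n_k+k$ devices, and $z_k$ is Gaussian with variance at most $C/n_k$. For large $C_0$, all gains are at most $G$ and

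$$\Pr(|z_k|>r^k/8)\le e^{-2(k_*-k)}.$$

Suppose that $|y-q_k|\le r^k$ and $|z_k|\le r^k/8$. If $|y-q_k|\ge r^k/4$, the neuron holds the correct sign and the new error is at most $r^k/2$. Otherwise either sign leaves an error of at most $3r^k/4$. In both cases $|y-q_{k+1}|\le r^{k+1}$.

If the noise bound first fails at stage $k$, the final error is at most $r^k+\sum_{j\ge k}r^j/2=3r^k$. Since $r^{-4}<e^2$,

$$[y-q_{k_*}]_4^4\le r^{4k_*}\Big(1+81\sum_{j\ge1}(r^{-4}e^{-2})^j\Big)\le C\delta^4 .$$

Summing over stages, the device count is $C\delta^{-2}+o(n)$.

Now run such a converter at offset $b+1/2$ for each integer $|b|\le H+2$. For each such $b$, also compare $\chi(u-b)$ with $\chi(0)$ using $O(\log n)$ ramps and a latch. Except with probability $O(n^{-3})$, the comparison gives 1 when $u\ge b+1/4$ and 0 when $u\le b-1/4$. Count an exception as a fault.

Select the largest $b$ whose comparison gives 1. Then $|u-b-1/2|<3/4$, so $u$ lies in the increasing part of the selected ramp. For a given $u$, at most two values of $b$ can be selected. A table for the Lipschitz function $\chi^{-1}$, extended by constants, therefore gives $[\hat u-u]_4\le C\delta$. There are $O(H)$ converters, and $H\delta^{-2}=nH^{-1/3}$. ∎

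### Reading the inputs

Fix designs $\nu^1,\dots,\nu^d$, each containing $\chi$. Adding $\chi$ with a small weight shows that this restriction does not change the infima above. Each curve is $C^2$ except at the two ends of its input window, which we call *corners*. At corners we use one-sided derivatives, taken from inside $[-1,1]$ at $\pm1$.

**Lemma 3.** *With $n\big(\sum_i|\nu^i|+CH^{-1/3}+o(1)\big)$ devices, a network can form words $\hat x_i=x_i+\zeta_i+e_i+\ell_i$ such that:*

1. *the $\zeta_i$ are independent centred Gaussians of variance $(1+o(1))\,\sigma^2/(nS_{\nu^i}(x_i))$;*
2. *$[e_i]_4\le CH^{-1/3}n^{-1/2}$ and $[\ell_i]_4\le Cn^{-1/2}$, uniformly on $Q$;*
3. *$[\ell_i]_2=o(n^{-1/2})$, locally uniformly away from corners.*

*Proof.* Fix $i$ and drop it from the notation. For each $k$, one neuron averages $\lceil n\nu_k\rceil$ copies of $\varphi_k(x)$, normalised so that $|\varphi_k|\le\Delta$. Choose the gains to scale this average by $H/(2\Delta)$. They tend to zero with $n$. The neuron leaves $[-H,H]$ with exponentially small probability, which we count as a fault.

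Lemma 2, followed by rescaling, gives words

$$Z_k=\varphi_k(x)+\zeta_k'+e_k',\qquad[e_k']_4\le CH^{-1/3}n^{-1/2}.$$

The $\zeta_k'$ are independent Gaussians of variance $\sigma^2/\lceil n\nu_k\rceil$.

Invert the ramp reading and round to a grid of spacing $p$. This gives $t\in[-1,1]$ with $[t-x]_4\le Cn^{-1/2}$. Next compute Le Cam's one-step estimator [15] by tables and arithmetic:

$$\hat x=t+\sum_kc_k(t)\big(Z_k-\varphi_k(t)\big)+O(p),\qquad c_k=\nu_k\varphi_k'/S_\nu .$$

The $c_k$ are bounded because the design contains $\chi$, and $\sum_kc_k\varphi_k'=1$. The stated decomposition thus holds with

$$\zeta=\sum_kc_k(x)\zeta_k',\qquad e=\sum_kc_k(t)e_k',$$

$$\ell=\sum_k\big(c_k(t)-c_k(x)\big)\zeta_k'+\sum_kc_k(t)\big\{\varphi_k(x)-\varphi_k(t)-\varphi_k'(t)(x-t)\big\}+O(p).$$

The identity $\sum_kc_k^2/\nu_k=1/S_\nu$ gives item 1. The expression in braces is at most $2\lambda|t-x|$ in magnitude, which gives item 2.

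For $x$ in a compact set avoiding corners, the braces are $O(|t-x|^2)$ and $c_k(t)-c_k(x)=O(|t-x|)$. The fourth-moment bounds then give $[\ell]_2=O(1/n+p)$, which is item 3. ∎

### Attaining the regression bound

Choose a split $f=h+m$ and designs $\nu^i$ containing $\chi$. Put

$$\beta=\operatorname{osc}(m)/\Delta,\qquad J_i=\langle(\partial_im)^2/S_{\nu^i}\rangle,$$

$$a_1=|h|_1+\beta+\sum_i|\nu^i|,\qquad a_2=|h|_1+\beta+\sum_iJ_i .$$

By (1) and (6), we can make $(a_1+a_2)/2$ arbitrarily close to $K(f)$.

*Direct part.* Realise each term $a_j\varphi_j$ of $h$ with $\lceil n|a_j|\rceil$ devices of equal gain. This uses $n|h|_1+O(1)$ devices and adds variance at most $\sigma^2|h|_1/n$.

*Reading and evaluation.* The function $m$ is tractable, since $h$ is a sum of Lipschitz univariate functions. Extend $m$ outside $Q$ by clipping each coordinate. Apply Lemma 3, and compute $\hat m=m(\hat x)+O(p)$ with $o(n)$ further devices.

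At almost every $x$, the function $m$ is differentiable. There the Taylor remainder is $|\hat x-x|$ times a bounded factor that tends to zero as $\hat x\to x$. Since $[\,|\hat x-x|\,]_4\le Cn^{-1/2}$, the remainder is $o(n^{-1/2})$ in $[\cdot]_2$. Lemma 3 gives

$$\limsup_n\sqrt n\,[\hat m-m(x)]_2\le\sigma\Big(\sum_i\frac{(\partial_im)^2}{S_{\nu^i}(x_i)}\Big)^{1/2}+CH^{-1/3}.$$

The quantity $\sqrt n\,[\hat m-m(x)]_2$ is uniformly bounded. By Fatou's lemma, this error contributes at most $\big(\sigma^2\sum_iJ_i+CH^{-1/3}+o(1)\big)/n$ to the MSE.

*Writing.* Limit $\hat m$ to the range of $m$, and encode it to accuracy $O(p)$ as

$$\min m+\Delta\beta\sum_{j\ge1}2^{-j}b_j,$$

using $O(\log n)$ bits $b_j$. Bit $j$ drives the output through $\lceil n\beta2^{-j}\rceil$ switches of equal gain, with total gain $\beta2^{-j}$. This uses $n\beta+O(\log n)$ devices and adds variance at most $\sigma^2\beta/n$.

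Even after a fault, the noise-free written value lies in the range of $m$, because $0\le\rho\le\Delta$. Faults therefore contribute $O(n^{-2})$ to the MSE.

The direct and writing noises are centred and independent of everything else. Hence

$$N\le n\big(a_1+CH^{-1/3}+o(1)\big),\qquad\mathrm{MSE}\le\frac{\sigma^2a_2+CH^{-1/3}+o(1)}{n}.$$

Choose $n$ to fill the device budget and use $a_1a_2\le\big((a_1+a_2)/2\big)^2$. This proves Theorem 1(b). For linear neurons, let the design parameter $H\to\infty$ and then $\eta\to0$. ∎

### Classification bounds

Let $\mathcal N$ be the standard normal distribution function, and let $U=\mathcal N'\circ\mathcal N^{-1}$.

*Lower bound.* Consider networks whose error probability $P$ tends to zero. Let $N_{\rm in}$ count all devices that read an input. Let $\nu^i$ give weight $1/N_{\rm in}$ to each device reading $x_i$.

The probability $q(x)$ of a positive decision has the form $M(y)$, where $M$ is a Gaussian average of a function $D$ with values in $[0,1]$. For a standard Gaussian $\xi$ and fixed $\mathbb ED=q$, the expectation $\mathbb E[D\xi]$ is largest when $D$ is a threshold in $\xi$. This gives the known estimate $\sigma|\nabla M|\le U(q)$ [16].

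Following the Modica–Mortola method [17], define the $C^1$ function

$$\Psi(q)=\int_0^q\frac{\min(s,1-s)}{U(s)}\,ds,\qquad\Psi(1)=\int_{\mathbb R}\mathcal N(-|t|)\,dt=\sqrt{2/\pi}.$$

We have $P\ge\langle\min(q,1-q)\rangle=\langle\Psi'(q)U(q)\rangle$. The argument for (8) then gives

$$\sqrt{N_{\rm in}}\,P\ge\sigma\Big\langle\Big(\sum_i\frac{(\partial_i\Psi(q))^2}{S_{\nu^i}(x_i)}\Big)^{1/2}\Big\rangle.\tag{10}$$

The designs vary along the sequence, so we replace them by fixed ones. Given $\eta>0$, there is a finite list of curves such that each $\varphi\in\Phi$ has a listed $\tilde\varphi$ with $\varphi'^2\le\tilde\varphi'^2+\eta$ almost everywhere on $(-1,1)$. Indeed, only offsets $|b|\le2$ matter. Round $b$ towards zero on a fine grid, which enlarges the part of the window inside $(-1,1)$. Round the other parameters using compactness and uniform continuity.

Take a subsequence realising the lower limit of $\sqrt{N_{\rm in}}P$ on which the weights of the rounded designs converge. Add a ramp of weight $2\eta/\lambda_0^2$ to each limit. The resulting designs $\nu_*^i$ have total weight $1+O(\eta)$, and eventually $S_{\nu^i}\le S_{\nu_*^i}$.

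Let $X$ be a $C^1$ vector field with $\sum_iX_i^2S_{\nu_*^i}\le1$. Suppose it is compactly supported inside $Q$, away from the finitely many corner hyperplanes of the $\nu_*^i$. The average in (10) is eventually at least

$$\langle X\cdot\nabla\Psi(q)\rangle=-\langle\Psi(q)\operatorname{div}X\rangle .$$

Since $P\to0$, we have $q\to\mathbf 1_{f>0}$ in $L^1$. This expression therefore tends to $\sqrt{2/\pi}\,2^{-d}\int_\Gamma X\cdot v\,dA$, with $v=\nabla f/|\nabla f|$.

The $S_{\nu_*^i}$ are positive and continuous off the corner hyperplanes, which meet $\Gamma$ in zero area. Taking the supremum over $X$ thus yields the integral in the definition of $B(\Gamma)$. Letting $\eta\to0$ gives

$$\liminf\sqrt{N_{\rm in}}\,P\ge\sigma\sqrt{2/\pi}\,B(\Gamma).\tag{11}$$

*Upper bound.* Apply Lemma 3 and output the sign of $f(\hat x)+O(p)$, clipping $\hat x$ to $Q$. By the fourth-moment bounds, the probability of an error without a fault is at most

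$$C/(1+n^2f(x)^4).\tag{12}$$

Integrating (12) gives $P=O(n^{-1/2})$ for every $H$.

Near $\Gamma$, use the gradient flow of $f$ to label $x$ by a point $z$ of the zero set and by $t=\sqrt nf(x)$. The Jacobian of these coordinates, multiplied by $\sqrt n$, is bounded and tends to $1/|\nabla f(z)|$. Put

$$s(z)^2=\sigma^2\sum_i(\partial_if(z))^2/S_{\nu^i}(z_i).$$

Fix $t$. For almost every $z\in\Gamma$, Lemma 3 expresses $\sqrt n\,(f(\hat x)-f(x))$ as a Gaussian with variance tending to $s(z)^2$, plus a remainder of size $CH^{-1/3}+o(1)$ in $[\cdot]_2$. For any $\tau>0$, the limiting error probability at $(z,t)$ is therefore at most

$$\mathcal N\big((\tau-|t|)/s(z)\big)+CH^{-2/3}\tau^{-2}.$$

Bound (12) supplies the integrable majorant $C/(1+t^4)$. Let $n\to\infty$, then $H\to\infty$, then $\tau\to0$. The resulting upper bound on $\sqrt nP$ is

$$2^{-d}\int_\Gamma\int_{\mathbb R}\mathcal N\Big(-\frac{|t|}{s(z)}\Big)\frac{dt\,dA}{|\nabla f|}=\sigma\sqrt{2/\pi}\;2^{-d}\int_\Gamma\Big(\sum_i\frac{v_i^2}{S_{\nu^i}}\Big)^{1/2}dA .$$

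In the same limit the device count divided by $n$ tends to $\sum_i|\nu^i|$. Optimising the designs and using (11) proves Theorem 2. ∎

### Layered physical KANs

Rescale the hidden variables of the ideal KAN to lie in $[-1,1]$. Let $\psi$ be one of its edge functions. We first represent $\psi$ as a mixture of shifted ramps.

Put $\kappa(t)=\chi(t-1)$. Then $\kappa''=\kappa'(0^+)\delta_0+\mu$, where $\kappa'(0^+)\ge\lambda_0$ and $\mu$ is a finite measure on $(0,2]$. The weighted norm $\int e^{-st}d|\mu|(t)$ tends to zero as $s\to\infty$. A Neumann series therefore gives a locally finite convolution inverse of $\kappa''$ on $[0,\infty)$.

Let $\psi_0(t)=\psi(t-1)-\psi(-1)$ on $[0,2]$, extended by constants, and put $\omega=\psi_0''*(\kappa'')^{-1}$. Then $\kappa*\omega=\psi_0$, because both vanish for $t<0$ and have the same second derivative. Restricting $\omega$ to $[0,2]$ gives a finite measure with

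$$\psi(u)=\psi(-1)+\int\chi(u-b)\,d\omega(b),\qquad|u|\le1 .$$

Split each of the positive and negative parts of $\omega$ into $n$ consecutive pieces of equal mass, dividing atoms if necessary. Replace each piece by one ramp with its offset in that piece. The lengths of the pieces sum to at most 2 for each sign.

The resulting synapse has bias at most $2\lambda|\omega|/n$ on $[-1,1]$, and variance at most $\sigma^2|\omega|^2/n$. Its gains are at most $|\omega|/n$, and its mean response is $\lambda|\omega|$-Lipschitz on $\mathbb R$. Limiting a neuron to $[-H,H]$ cannot increase its error. Induction over the layers with Minkowski's inequality gives root mean square error $O(n^{-1/2})$, which proves Theorem 3(a). ∎

### MLP baselines

Let $W$ be the common width, and suppose the MSE is at most $\varepsilon^2$. The mean output $m$ then satisfies $\|f-m\|\le\varepsilon$.

*Two or more hidden layers.* Since $f$ is non-constant, there are a coordinate $i$ and a smooth compactly supported $\phi$ with $\langle f\,\partial_i\phi\rangle\ne0$. Integration by parts gives $\|\partial_im\|\ge c$ for small $\varepsilon$. Only $W$ devices read $x_i$, so (9) gives $W\ge c\,\varepsilon^{-2}$. The first two hidden layers are joined by $W^2$ devices, so $N\ge c\,\varepsilon^{-4}$.

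For classification, the proof of (11) applies with $S_{\nu^i}\le\Delta^2/4$ and $N_{\rm in}=dW$. It again gives $W\ge c\,\varepsilon^{-2}$. Together with Theorem 2, this proves Theorem 3(c).

*One hidden layer.* Here

$$m=\text{const}+\sum_kg_kM_k(w_{k1}x_1,\dots,w_{kd}x_d).$$

Each $M_k$ is a function bounded by $\Delta/2$, convolved with a Gaussian of standard deviation $\sigma$. Its third derivatives are thus bounded independently of the activation, bias and gains. The output noise forces $\sigma^2\sum_kg_k^2\le\varepsilon^2$. Hence

$$\sup|\partial_i^3m|\le C\sum_k|g_k|\le C\varepsilon\sqrt W .$$

Let $\mathsf D_t^3$ denote the third forward difference with step $t$ along the axis in the definition of the crease. Take norms over the points where it is defined.

On a line with a slope jump $j\ne0$ at $s_0$, the function $t^{-1}\mathsf D_t^3f(s_0+ty)$ converges to $(j/2)\,\mathsf D_1^3|y|$, uniformly for $y\in[-3,0]$. This limit is not identically zero. Fatou's lemma over the lines gives $\|\mathsf D_t^3f\|\ge c_0t^{3/2}$ for small $t$. Therefore

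$$c_0t^{3/2}\le8\varepsilon+C\varepsilon\sqrt W\,t^3 .$$

Choosing $c_0t^{3/2}=16\varepsilon$ gives $W\ge c\,\varepsilon^{-4}$. This completes Theorem 3(b). ∎

### Non-monotonic and oscillatory targets

For linear devices and $d=1$, the cost (1) becomes

$$\frac1\Delta\inf_a\big\{2|a|+2\|f'-a\|+\operatorname{osc}(f-ax)\big\}.$$

For the target in (4), $\langle f'\rangle=0$. Thus $\|f'-a\|\ge\|f'\|\ge\langle|f'|\rangle\ge k\Delta/2$. Also $\operatorname{osc}(f-ax)\ge\Delta-2|a|$. The cost is therefore at least $k+1$, and Theorem 1(a) gives (4).

A single synapse with mean $h+\text{const}$ has variance at least $\sigma^2|h|_1^2/N$. The total variation of $h'$ is at most $\Lambda|h|_1$, where $\Lambda<\infty$ bounds the total variation of $\varphi'$ over $\Phi$. The total variation of the derivative is lower semicontinuous under $L^2$ convergence, and equals $4\pi k^2$ for $\sin\pi kx$. This gives (5) with $c=(4\pi/\Lambda)^2$. ∎
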